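# On Convergence of the Value of a Random Minimax Game with Additive Payoffs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two players move a token alternately down a $b$-ary tree whose edges carry independent, identically distributed weights. One player maximizes the sum of the weights collected in $n$ rounds, and the other minimizes it. For fair $\pm1$ weights, Angel, Ray and Spinka showed that the value $V_n$ converges in distribution when $b\ge3$, and left the binary tree open. We prove that on the binary tree $V_n$ converges almost surely, and that its mean distance from the limit is asymptotic to a constant times $1/n$. For every $b\ge2$ and every log-concave weight density we prove the same for the linearly centered value, and show that $n$ times the error is asymptotically a multiple of the difference of two independent logistic variables. The proofs rest on a smooth fixed point of the distributional recursion. It is explicit for coin tosses, and for log-concave weights it is constructed by an iteration that preserves an ordering coming from total positivity.

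*AMS subject classifications.* Primary 60J80; secondary 91A05, 60E15.

*Key words and phrases:* endogeny, game tree, log-concave, minimax, total positivity, travelling front.

## 1 Introduction

The letters $C>0$ and $\rho\in(0,1)$ denote constants that may change from line to line. Convergence is called *exponential* if the error at step $n$ is at most $C\rho^n$.

Our problem concerns the following game. A token sits at the root of an infinite tree in which every vertex has $b\ge2$ children. The edges carry independent copies of a random weight $X$, all visible to both players. In each round Max moves the token to a child, and then Min does the same. After $n$ rounds Min pays Max the sum of the weights traversed. The value of the game satisfies $V_0=0$ and

$$V_n=\max_{i\le b}\Big(X_i+\min_{j\le b}\big(X_{ij}+V_{n-1}^{ij}\big)\Big),\tag{1.1}$$

where $V^{ij}_{n-1}$ is the value of the game played from the grandchild $ij$.

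One may also regard $V_n$ as the verdict of a program that looks $n$ rounds ahead in a much longer game. Such a program usually adds a heuristic score to the positions it reaches. To allow for this, attach an independent uniform variable to each vertex. An *evaluation* $\xi$ assigns a real number $\xi_w$ to each vertex $w$ of even depth, by applying one fixed measurable function to the weights below $w$ and the uniform variables at and below $w$. We write $V_n^\xi$ for the value when the score of the final vertex is added to the payoff.

Three questions arise, after subtracting a linear term from $V_n$ if necessary.

[A] Does $V_n$ converge in distribution?

[B] Does $V_n$ converge almost surely, so that deeper searches of the same tree settle on one verdict?

[C] How large is the error left by a search of $n$ rounds?

When only the leaves carry random values, much is known; see Pearl (1980), Ali Khan, Devroye and Neininger (2005), and Martin and Stasiński (2020). Deeper search can then give worse decisions. Nau (1982) studied additive payoffs by simulation, as a model in which this pathology appears to be absent. Devroye and Kamoun (1996) proved a law of large numbers for the additive model, and Attia et al. (2024) obtained concentration bounds.

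The closest work is that of Angel, Ray and Spinka (2026), who treat fair $\pm1$ weights. They prove [A] for $b\ge3$ and [B] for $b\ge15$. For $b=2$ they prove tightness, find a continuum of fixed points of the distributional recursion, and leave convergence open. We answer all three questions in that case and in a second one.

i) *The Coin Game*: $b=2$, and $X=\pm1$ with equal probabilities.

**Theorem 1.1.** *In the Coin Game there is a random even integer $V_\infty$ such that, almost surely, $V_n=V_\infty$ for all large $n$. The distribution functions converge uniformly and exponentially, and*

$$\sqrt{P(V_\infty\le 2k)}+\sqrt{P(V_\infty>2k+2)}=1\qquad\text{for all }k\in\mathbb Z.\tag{1.2}$$

**Theorem 1.2.** *In the Coin Game, $n\,E|V_n-V_\infty|$ converges to a finite positive limit, and $P(V_n\ne V_\infty)$ is of exact order $1/n$.*

ii) *The Log-Concave Game*: $b\ge2$ is arbitrary and $X$ has a log-concave density. Normal, uniform and exponential weights are included.

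**Theorem 1.3.** *In the Log-Concave Game there are a constant $v$ and a random variable $V_\infty$, with a positive log-concave density, such that $V_n-nv\to V_\infty$ almost surely. For every evaluation $\xi$ there is a constant $c$ such that $V_n^\xi-nv\to V_\infty+c$ almost surely. The distribution functions converge uniformly and exponentially.*

**Theorem 1.4.** *In the Log-Concave Game there is a constant $\kappa>0$ such that $n\,E|V_n-nv-V_\infty|\to2/\kappa$ and*

$$\kappa n\,(V_n-nv-V_\infty)\ \xrightarrow{\ d\ }\ \Lambda_1-\Lambda_2,$$

*where $\Lambda_1,\Lambda_2$ are independent standard logistic variables.*

In both games, almost surely one first move is optimal for all sufficiently large $n$ (Corollary 2.1).

Our approach is as follows. In Section 2 we assume that the recursion for distribution functions has a smooth fixed point, and show that its translates attract every initial distribution. This step adapts the theory of bistable fronts: the barriers are those of Fife and McLeod (1977), and the squeezing idea is that of Chen (1997). For related convolution recursions see Lui (1983) and Coutinho and Fernandez (2004).

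We then play two games on the same tree, following the bivariate method of Aldous and Bandyopadhyay (2005). The probability that they disagree behaves like the survival probability of a branching process. This process is subcritical when one game is given a small handicap, which yields [B], and critical otherwise, which yields [C]. Sections 3 and 4 construct the fixed point for the two games.

## 2 Convergence, uniqueness, and the effect of the horizon

We treat both games in one framework. Assume that either

- $G=\mathbb Z$ and $X=\pm\frac12$ with equal probabilities, or
- $G=\mathbb R$ and $X$ has a density that is bounded below near $0$.

Let $\|\cdot\|$ be the supremum norm on $G$, and let $\int_G$ denote summation or integration. Put $[x]=\lceil x\rceil$ in the first case and $[x]=x$ in the second. Define

$$\alpha(u)=u^b,\qquad \beta(u)=1-(1-u)^b,\qquad KF(t)=EF(t-X),\qquad QF=\alpha\big(K\beta(KF)\big).$$

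By (1.1), if $\xi_w$ has distribution function $F$ then $V_n^\xi$ has distribution function $Q^nF$. The operator $Q$ acts on measurable functions $G\to[0,1]$. It preserves order and has Lipschitz constant at most $b^2$.

**Definition 2.1.** A *smooth front* is a continuously differentiable distribution function $\varphi$ on $\mathbb R$, with finite mean, such that $\varphi'>0$, $\varphi'(\pm\infty)=0$ and $Q\varphi=\varphi$.

Throughout this section we assume that a smooth front exists. Its translates $\varphi_c=\varphi(\cdot-c)$, $c\in\mathbb R$, are also fixed by $Q$. Let

$$A_F=\alpha'\big(K\beta(KF)\big),\qquad B_H=\beta'(KH),\qquad M_{F,H}\,w=A_F\,K(B_H\,Kw).$$

The operator $M_{F,H}$ is positive, has norm at most $b^2$, and is a Lipschitz function of $(F,H)$. Write $M_c=M_{\varphi_c,\varphi_c}$. Taylor's formula gives, uniformly in $c$,

$$Q(\varphi_c+w)=\varphi_c+M_cw+O(\|w\|^2).\tag{2.1}$$

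Differentiating $Q\varphi_c=\varphi_c$, and using $\alpha'(0)=\beta'(1)=0$, we also have

$$M_c\varphi_c'=\varphi_c',\qquad M_c1(t)\to0\quad\text{as }|t-c|\to\infty.\tag{2.2}$$

We use Harris' theorem in the following form, obtained by applying the version of Hairer and Mattingly (2011) to a power of the kernel. Let a Markov kernel $\Pi$ and a function $U\ge0$ satisfy $\Pi U\le U/2+C$. Suppose that for each sublevel set $S$ of $U$ there are $N$ and a nonzero measure $\nu$ with $\Pi^N(t,\cdot)\ge\nu$ for $t\in S$. Then $\Pi$ has an invariant probability $\pi$ with $\pi(U)<\infty$, and

$$|\Pi^kw-\pi(w)|\le C\rho^k(1+U)\sup\frac{|w|}{1+U}.$$

**Lemma 2.1.** *For each $c$ there is a finite measure $\psi_c$ on $G$, equivalent to counting or Lebesgue measure, with $\psi_c(\varphi_c')=1$, $\psi_cM_c=\psi_c$ and*

$$\|M_c^kw-\psi_c(w)\varphi_c'\|\le C\rho^k\|w\|.$$

*Proof.* By (2.2), $\Pi w=M_c(\varphi_c'w)/\varphi_c'$ defines a Markov kernel. The function $U=1/\varphi_c'$ is bounded away from zero and has compact sublevel sets, and $\Pi U=U\,M_c1\le U/2+C$.

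If $G=\mathbb Z$, then $\Pi(t,\{s\})>0$ whenever $|t-s|\le1$. If $G=\mathbb R$ and $X$ has density $f$, then $\Pi$ has density

$$\frac{A_{\varphi_c}(t)\,\varphi_c'(s)}{\varphi_c'(t)}\int f(t-r)B_{\varphi_c}(r)f(r-s)\,dr.$$

For some fixed $a>0$, this is bounded below on compact subsets of $\{|t-s|\le a\}$. In either case, on each compact interval some power of $\Pi$ dominates a multiple of counting or Lebesgue measure. Hence Harris' theorem applies, and $\pi$ is equivalent to that measure. Since $M_c^kw=\varphi_c'\,\Pi^k(Uw)$, we may take $d\psi_c=U\,d\pi$. ∎

**Lemma 2.2.** *There are $\varepsilon_0,\sigma>0$ such that for all $c$, all $n$ and $0\le\varepsilon\le\varepsilon_0$,*

$$F\le\varphi_c+\varepsilon\ \Longrightarrow\ Q^nF\le\varphi_{c-\sigma\varepsilon}+2^{-n}\varepsilon,$$

$$F\ge\varphi_c-\varepsilon\ \Longrightarrow\ Q^nF\ge\varphi_{c+\sigma\varepsilon}-2^{-n}\varepsilon.$$

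*Proof.* Choose $L$ so that $M_c1(t)\le1/4$ when $|t-c|\ge L$. Let $\sigma=2b^2/\min_{|t|\le L+1}\varphi'(t)$. Take $\varepsilon_0\le1/\sigma$ so small that the remainder in (2.1) is at most $\|w\|/4$ when $\|w\|\le\varepsilon_0$.

If $F\le\varphi_c+\varepsilon$, then

$$QF\le Q(F\vee\varphi_c)\le\varphi_c+\varepsilon M_c1+\varepsilon/4.$$

For $|t-c|\ge L$ the right side is at most $\varphi_c+\varepsilon/2$. For $|t-c|\le L$ we have $\varphi_c+b^2\varepsilon\le\varphi_{c-\sigma\varepsilon/2}$. Thus $QF\le\varphi_{c-\sigma\varepsilon/2}+\varepsilon/2$ everywhere, and iteration gives the first claim. The second is proved in the same way. ∎

**Theorem 2.1.** *For every distribution function $F$ there is a $c$ such that $\|Q^nF-\varphi_c\|\le C\rho^n$.*

*Proof.* Put $F_n=Q^nF$. Let $c_-$ be the supremum of those $c$ for which $F_n\le\varphi_c+o(1)$ uniformly on $G$. Let $c_+$ be the infimum of those $c$ for which $F_n\ge\varphi_c-o(1)$. By Lemma 2.2 both sets are nonempty. Hence $c_-\le c_+$ are finite, and they are attained because $\varphi$ is uniformly continuous. We first show that they are equal.

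For $0\le x\le y\le1$ we have $\alpha(y-x)\le\alpha(y)-\alpha'(y)x/b$. For $0\le x\le1-y$ we have $\beta(y+x)\ge\beta(y)+\beta'(y)x/b$. Together with the concavity of $\beta$ and the convexity of $\alpha$, these give

$$Q(\varphi_c-u)\le\varphi_c-M_cu/b,\qquad Q(\varphi_c+w)\ge\varphi_c+M_cw/b,\tag{2.3}$$

whenever $0\le u\le\varphi_c$ and $0\le w\le1-\varphi_c$.

Suppose that $c_-<c_+$, and let $u_n=(\varphi_{c_-}-F_n)^+$ and $w_n=(F_n-\varphi_{c_+})^+$. Then $u_n+w_n\ge\varphi_{c_-}-\varphi_{c_+}>0$. Since $\psi_{c_-}$ and $\psi_{c_+}$ are equivalent, there is an $\eta>0$ with

$$\psi_{c_-}(u_n)+\psi_{c_+}(w_n)\ge2\eta\qquad\text{for all }n.$$

Suppose that $\psi_{c_-}(u_n)\ge\eta$ infinitely often. The other case is symmetric and uses the second part of (2.3).

Write $c=c_-$ and $h=\eta b^{-N}$. We have $\|F_n-(\varphi_c-u_n)\|\to0$. For fixed $N$ and along the chosen $n$, (2.3) and Lemma 2.1 therefore give

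$$F_{n+N}\le\varphi_c-b^{-N}M_c^Nu_n+o(1)\le\varphi_c-h\varphi_c'+Ch\rho^N+o(1).$$

Since $\varphi'$ is uniformly continuous, $\varphi_c-h\varphi_c'=\varphi_{c+h}+o(h)$ as $h\to0$. Taking first $N$ and then $n$ large, we obtain $F_{n+N}\le\varphi_{c+h}+\varepsilon$ with $\varepsilon\le\min(\varepsilon_0,h/(2\sigma))$. Lemma 2.2 now gives $c_-\ge c+h/2$, a contradiction. Thus $e_n=\|F_n-\varphi_c\|\to0$, where $c=c_-=c_+$.

For the rate, let $c'=c-\psi_c(F_n-\varphi_c)$. For fixed $N$, (2.1) and Lemma 2.1 give

$$\varepsilon:=\|F_{n+N}-\varphi_{c'}\|\le C\rho^Ne_n+o(e_n).$$

By Lemma 2.2 the limit $\varphi_c$ satisfies $|c-c'|\le\sigma\varepsilon$. Hence $e_{n+N}\le(1+\sigma\sup\varphi')\varepsilon$. For a suitable $N$ this is at most $e_n/2$ for all large $n$. ∎

We next compare two evaluations $\xi$ and $\zeta$ on the same tree. Let $F_n$ and $H_n$ be the distribution functions of $V_n^\xi$ and $V_n^\zeta$, and put

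$$\delta_n(t)=P(V_n^\xi\le t<V_n^\zeta),\qquad t\in G.$$

At a move of Min, the two games disagree in this way when all $\zeta$-values exceed $t$ but not all $\xi$-values do. At a move of Max, they do so when all $\xi$-values are at most $t$ but not all $\zeta$-values are. Therefore, with $Y_n=K\beta(KF_n)$,

$$\widetilde\delta_n=\beta(KH_n+K\delta_n)-\beta(KH_n),\qquad \delta_{n+1}=\alpha(Y_n)-\alpha(Y_n-K\widetilde\delta_n).\tag{2.4}$$

Concavity of $\beta$ and convexity of $\alpha$ yield

$$\delta_{n+1}\le M_{F_n,H_n}\delta_n.\tag{2.5}$$

**Lemma 2.3.** *If $F_n\to\varphi_c$ and $H_n\to\varphi_{c'}$ uniformly on $G$, with $c'<c$, then $\|\delta_n\|\le C\rho^n$. The constants depend on the two evaluations only through their marginal laws.*

*Proof.* Let $M'=M_{\varphi_c,\varphi_{c'}}$. Since $\beta'$ is strictly decreasing, $M'\varphi_c'<\varphi_c'$ everywhere and $M'1\le M_c1$. Choose a compact interval outside which $M_c1\le1/2$, and let $u=\varphi_c'+\varepsilon$.

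For small $\varepsilon>0$, continuity shows that $M'u/u$ is bounded away from $1$ on the interval. Outside it, $M'u\le\varphi_c'+\varepsilon/2$. Thus $M'u\le\theta u$ for some $\theta<1$. Since $\inf u>0$, we have $M_{F_n,H_n}u\le\frac{1+\theta}2u$ for all large $n$. The claim follows from (2.5) and $\delta_n\le1$. ∎

**Theorem 2.2.** *There is a function $Z$ of the weights, with distribution function $\varphi$, such that for every evaluation $\xi$,*

$$[V_n^\xi]\to[Z+c]\quad\text{almost surely},$$

*where $c$ is the constant that Theorem 2.1 assigns to the law of $\xi_w$.*

*Proof.* Let $\chi_w$ be $\varphi^{-1}$ of the uniform variable at $w$. Each $Z_n=V_n^\chi$ has law $\varphi$. For $m\ge n$, $Z_m$ is also an $n$-round value, for the evaluation given by the $(m-n)$-round values of the subtrees. That evaluation again has law $\varphi$. Applying Lemma 2.3 to translates of these evaluations gives, for each real $t$ and each $h>0$,

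$$\sup_{m\ge n}\big\{P(Z_n\le t<Z_m-h)+P(Z_m\le t<Z_n-h)\big\}\to0.$$

Letting $t$ range over a finite grid shows that $(Z_n)$ is Cauchy in probability. Call its limit $Z$. Given the weights, the $Z_n$ are independent, so $Z$ is a function of the weights.

Let $Z_w$ be the same function of the subtree at $w$. Passing to the limit in (1.1) shows that $(Z_w)$ is an evaluation whose $n$-round value is $Z$ for every $n$.

Now fix $\xi$. For $t\in G$ and $h>0$, Lemma 2.3 shows that the events

$$\{V_n^\xi\le t<Z+c-h\}\qquad\text{and}\qquad\{Z+c+h\le t<V_n^\xi\}$$

have summable probabilities. Apply the Borel–Cantelli lemma for rational $t\in G$ and rational $h$. When $G=\mathbb Z$, use also that $Z+c$ is almost surely not an integer. ∎

**Corollary 2.1.** *Let $i^*$ maximize $Z^{(i)}=X_i+\min_j(X_{ij}+Z_{ij})$. For every evaluation with values in $G$, almost surely $i^*$ is an optimal first move for all large $n$. If $G=\mathbb R$, it is eventually the only one.*

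*Proof.* The $Z^{(i)}$ are independent with continuous laws, so they are almost surely distinct. Since $X_i+X_{ij}\in G$, Theorem 2.2 shows that the payoff of move $i$ converges to $[Z^{(i)}+c]$. ∎

We turn to [C]. Translate $\varphi$ so that $c=0$ for the evaluation $\xi=0$, and write $M=M_0$ and $\psi=\psi_0$. Define

$$R_1(w)=-\tfrac12A_\varphi K\big(\beta''(K\varphi)(Kw)^2\big),\qquad R_2(w)=\tfrac12\alpha''\big(K\beta(K\varphi)\big)\big(K(B_\varphi Kw)\big)^2,$$

and $\kappa=\psi\big(R_1(\varphi')+R_2(\varphi')\big)>0$. Expanding (2.4) gives

$$\delta_{n+1}=M_{F_n,H_n}\delta_n-R_1(\delta_n)-R_2(\delta_n)+O\big(\|\delta_n\|^2(\|\delta_n\|+\|F_n-\varphi\|+\|H_n-\varphi\|)\big).\tag{2.6}$$

On the kernel of $\psi$, the norm $|w|_*=\sup_{k\ge0}\rho^{-k}\|M^kw\|$ is equivalent to $\|w\|$ by Lemma 2.1, and $|Mw|_*\le\rho|w|_*$. Put

$$\varepsilon_n=\psi(\delta_n),\qquad r_n=|\delta_n-\varepsilon_n\varphi'|_*,\qquad \tau_n=\|\delta_{n+1}-M\delta_n\|/\|\delta_n\|.$$

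Then, for a constant $C_0$,

$$|\varepsilon_{n+1}-\varepsilon_n|\le C_0\tau_n(\varepsilon_n+r_n),\qquad r_{n+1}\le\rho r_n+C_0\tau_n(\varepsilon_n+r_n).\tag{2.7}$$

Let $\tau_*=(1-\rho)/(4C_0)$.

**Lemma 2.4.** *Suppose that $F_n$ and $H_n$ converge exponentially to $\varphi$ on $G$, and that $\|\delta_n\|\to0$. Then either $\|\delta_n\|\to0$ exponentially, or $\|n\delta_n-\varphi'/\kappa\|\to0$. The second alternative holds if, for some $N$,*

$$\varepsilon_N>0,\qquad r_N\le\varepsilon_N,\qquad \tau_n\le\tau_*\ \text{ for all }n\ge N.\tag{2.8}$$

*Proof.* If some $\delta_n$ vanishes identically then so do all later ones, by (2.5). Otherwise (2.6) gives $\tau_n\to0$. If $r_n>\varepsilon_n$ for all large $n$, then (2.7) gives $r_{n+1}\le\frac{1+\rho}2r_n$ eventually, and the decay is exponential. In the remaining case (2.8) holds for some $N$.

Assume (2.8). By (2.7) and induction,

$$r_{n+1}\le\tfrac{1+\rho}2\,\varepsilon_n\le\varepsilon_{n+1}\qquad\text{for }n\ge N.$$

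Dividing the two estimates in (2.7) gives

$$\frac{r_{n+1}}{\varepsilon_{n+1}}\le\frac{\rho\,r_n/\varepsilon_n+2C_0\tau_n}{1-2C_0\tau_n}.\tag{2.9}$$

Hence $r_n/\varepsilon_n\to0$, that is, $\delta_n=\varepsilon_n(\varphi'+o(1))$. Applying $\psi$ to (2.6) now gives $\varepsilon_{n+1}=\varepsilon_n-(\kappa+o(1))\varepsilon_n^2+O(\rho^n\varepsilon_n)$. Equivalently,

$$1/\varepsilon_{n+1}=(1+O(\rho^n))/\varepsilon_n+\kappa+o(1).$$

Since $\sum\rho^n<\infty$, it follows that $n\varepsilon_n\to1/\kappa$. ∎

**Theorem 2.3.** *Uniformly in $t\in G$, both $nP(V_n\le t<Z)$ and $nP(Z\le t<V_n)$ converge to $\varphi'(t)/\kappa$. The convergence also holds in $L^1(G)$, and so*

$$n\,E\big|V_n-[Z]\big|\to\frac2\kappa\int_G\varphi'.$$

*Proof.* Call the two probabilities $\delta_n$ and $\bar\delta_n$. They tend to zero uniformly, by Theorem 2.2 and the uniform continuity of $\varphi$. Their difference is $P(V_n\le t)-\varphi(t)$, which is exponentially small. By Lemma 2.4, for uniform convergence it suffices to show that $\delta_n+\bar\delta_n$ does not decay exponentially.

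Let $\zeta_w$ equal $Z_w$ with probability $1-s$, and a fresh sample from $\varphi$ with probability $s$. Put $\delta_n^s(t)=P(Z\le t<V_n^\zeta)$. Both marginals equal $\varphi$, and $\delta_0^s=s\varphi(1-\varphi)$. Also $\|\delta_n^s\|\to0$ by Theorem 2.2.

By (2.5) and Lemma 2.1, $\|\delta_n^s\|\le Cs$ for all $n$. Thus (2.6) gives $\tau_n\le Cs$, and for fixed $N$ it gives

$$\delta_N^s=sM^N\big(\varphi(1-\varphi)\big)+O(s^2).$$

Taking $N$ large and then $s$ small, Lemma 2.1 shows that (2.8) holds. Hence $n\delta_n^s\to\varphi'/\kappa$. The pairs $(V_n,V_n^\zeta)$ and $(V_n,Z)$ have the same law, so

$$\delta_n^s(t)\le P(Z\le t<V_n)+P(V_n\le t<V_n^\zeta)=\bar\delta_n(t)+\delta_n(t).$$

This excludes exponential decay.

For $L^1$ convergence, note that $K$ preserves integrals. For integer $L$, (2.5) gives

$$\int_{|t|>L}\delta_{n+1}\le b\Big(A_{F_n}(-L)+\sup_rB_{H_n}(r)P(X>L-r)\Big)\int_G\delta_n.$$

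The factor in front is smaller than any given $\theta\in(0,\frac12)$ once $L$ and $n$ are large. Thus

$$\int_G\delta_{n+1}\le(2L+1)\|\delta_{n+1}\|+\theta\int_G\delta_n.$$

These integrals are finite because $E|Z|<\infty$, so $\int_G\delta_n=O(1/n)$. It follows that $\limsup_n n\int_{|t|>L}\delta_n\to0$ as $L\to\infty$. The same holds for $\bar\delta_n$. Finally, $E|V_n-[Z]|=\int_G(\delta_n+\bar\delta_n)$. ∎

## 3 The Coin Game

Here $b=2$. We halve the weights, so that $X=\pm\frac12$ and $G=\mathbb Z$. Let

$$g(u)=1-(1-\sqrt u)^2=2\sqrt u-u.$$

This is an increasing diffeomorphism of $(0,1)$, with $g(u)>u$ and $g'(u)=u^{-1/2}-1$. The existence of a continuum of fixed points is due to Angel, Ray and Spinka (2026). We verify directly the form of it that we need.

**Lemma 3.1.** *There is a smooth front $\varphi$ satisfying $\varphi(t+1)=g(\varphi(t))$.*

*Proof.* Choose a $C^1$ function $\varphi$ on $[0,1]$ with $\varphi'>0$ and

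$$\varphi(0)=\tfrac12,\qquad \varphi(1)=g(\tfrac12),\qquad \varphi'(1)=g'(\tfrac12)\varphi'(0).$$

Extend it to $\mathbb R$ by the functional equation. The result is a $C^1$ distribution function with positive derivative, and $\varphi'(t+1)=g'(\varphi(t))\varphi'(t)$. Since $g'\ge2$ near $0$ and $g'\le\frac12$ near $1$, the density decays at least geometrically in both directions.

With $u=\varphi(t-\frac12)$ we have

$$K\varphi(t)=\frac{u+g(u)}2=\sqrt u,\qquad \beta(K\varphi(t))=g(u)=\varphi(t+\tfrac12).$$

Applying the first identity again gives $K\beta(K\varphi)(t)=K\varphi(t+\frac12)=\sqrt{\varphi(t)}$. Squaring gives $Q\varphi=\varphi$. ∎

*Proof of Theorem 1.1.* By Lemma 3.1 the results of Section 2 apply. With the normalization $c=0$, Theorem 2.2 shows that the halved value converges almost surely to $\lceil Z\rceil$. Being an integer, it is eventually constant. Set $V_\infty=2\lceil Z\rceil$. Then $P(V_\infty\le2k)=\varphi(k)$, and the relation $\varphi(k+1)=g(\varphi(k))$ is (1.2). The exponential rate is given by Theorem 2.1. ∎

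*Proof of Theorem 1.2.* In the original scale, Theorem 2.3 gives

$$nE|V_n-V_\infty|\to\frac4\kappa\sum_k\varphi'(k),\qquad nP(V_n\le0<V_\infty)\to\frac{\varphi'(0)}\kappa.$$

It remains to note that $P(V_n\le0<V_\infty)\le P(V_n\ne V_\infty)\le E|V_n-V_\infty|$. ∎

Theorem 2.1 also shows that the restrictions of the $\varphi_c$ to $\mathbb Z$ are the only distributions on $\mathbb Z$ fixed by $Q$.

## 4 The Log-Concave Game

Now $X$ has a log-concave density $f$. Equivalently, the kernel $f(x-y)$ is totally positive of order 2 (Karlin, 1968). Write $Y\preceq Y'$, and call $Y'$ *more dispersed* than $Y$, if their quantile functions satisfy

$$q_Y(p')-q_Y(p)\le q_{Y'}(p')-q_{Y'}(p)\qquad\text{for }0<p<p'<1.$$

We collect some known facts. Part 1 is due to Lewis and Thompson (1981), and expresses the variation-diminishing property of the kernel. For the others see Saumard and Wellner (2014).

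**Lemma 4.1.**

1. *If $Y\preceq Y'$, and $X$ is independent of both and has a log-concave density, then $Y+X\preceq Y'+X$.*
2. *Convolutions of log-concave densities are log-concave. So are the distribution and survival functions of such densities.*
3. *A log-concave density of variance one is bounded by one. A nondegenerate weak limit of laws with log-concave densities has a log-concave density.*

The next construction follows an idea of Kolmogorov, Petrovskii and Piskunov (1937): a solution started from a step can only become less steep.

**Lemma 4.2.** *There is a constant $v$ such that the weight $X-v/2$ has a density bounded below near $0$ and admits a smooth front with a log-concave density.*

*Proof.* Taking the maximum or minimum of $b$ independent copies only reparametrizes the quantile function, so it preserves $\preceq$. It also preserves log-concavity of the density, by part 2 of Lemma 4.1. Since $V_0\preceq V_1$, part 1 and induction give $V_n\preceq V_{n+1}$. Likewise $V_n$ has a log-concave density for $n\ge1$.

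Let $\gamma=\alpha\circ\beta$. Then $\gamma(u)<u$ for small $u>0$, and $\gamma(u)>u$ for $u<1$ close to $1$.

We claim that the standard deviations $s_n$ of $V_n$ are bounded. Otherwise, along a subsequence, $s_n\to\infty$ and $(V_n-EV_n)/s_n$ converges to a law $\Phi$ with a log-concave density. By (1.1), $(V_{n+1}-EV_n)/s_n$ then converges to $\gamma\circ\Phi$. The function $\Phi^{-1}$ is continuous and strictly increasing, and $V_n\preceq V_{n+1}$ gives in the limit

$$\Phi^{-1}(p')-\Phi^{-1}(p)\le\Phi^{-1}(\gamma^{-1}(p'))-\Phi^{-1}(\gamma^{-1}(p)).$$

For $p$ near $0$ and $p'$ near $1$ we have $p<\gamma^{-1}(p)<\gamma^{-1}(p')<p'$, a contradiction.

Let $m_n$ be the median of $V_n$. Each quantile of $V_n-m_n$ is monotone in $n$ and bounded. Hence $V_n-m_n$ converges to a law $\varphi$. This law is more dispersed than $V_1$, so it is nondegenerate and has a log-concave density. Since $V_{n+1}-m_n$ converges to $Q\varphi$, the differences $m_{n+1}-m_n$ converge to some $v$, and $Q\varphi=\varphi(\cdot-v)$. Replacing $X$ by $X-v/2$, we obtain $Q\varphi=\varphi$.

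If now $X\ge0$ almost surely, then $\varphi=Q\varphi\le\gamma(\varphi)$. This is impossible, because $\varphi$ takes small positive values. Similarly $X\le0$ is impossible. So $0$ is interior to the support of $X$, and the density is bounded below near $0$.

The endpoints of the support of $Q\varphi$ are those of $\varphi$ plus twice those of $X$. Hence $\varphi$ has support $\mathbb R$. A log-concave density with full support is positive and continuous, vanishes at infinity, and has a finite mean. ∎

*Proof of Theorem 1.3.* Replacing $X$ by $X-v/2$ subtracts $nv$ from every $n$-round value. Apply Lemma 4.2 and Theorems 2.1 and 2.2 with $G=\mathbb R$, and set $V_\infty=Z$. ∎

*Proof of Theorem 1.4.* We may assume $v=0$. The first claim is contained in Theorem 2.3. For the second, Taylor's formula gives

$$Q(\varphi+w)=\varphi+Mw-R_1(w)+R_2(w)+O(\|w\|^3).$$

Take $w=\varphi_{-h}-\varphi=h\varphi'+o(h)$, so that the left side equals $\varphi+w$. Applying $\psi$ and letting $h\to0$, we find

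$$\psi(R_1(\varphi'))=\psi(R_2(\varphi'))=\kappa/2.\tag{4.1}$$

Fix $y>0$, let $h=y/n$, and put $\delta_k^h(t)=P(V_k\le t<Z-h)$. Then $0\le\delta_k^0-\delta_k^h\le h\|\varphi'\|$. This sequence obeys (2.6) with $H_k=\varphi_{-h}$, and

$$M_{F_k,\varphi_{-h}}w=Mw+hA_\varphi K\big(\beta''(K\varphi)\,K\varphi'\,Kw\big)+\big(o(h)+O(\rho^k)\big)\|w\|.$$

For $w=\varphi'$ the middle term is $-2hR_1(\varphi')$.

Let $\theta>0$ be small. By Theorem 2.3 we can choose $k_0$ so that $\|\delta_k^0\|\le\theta$ and $\rho^k\le\theta$ for $k\ge k_0$, and so that $\delta^0_{k_0}$ satisfies $r_{k_0}<\theta\varepsilon_{k_0}$. For large $n$ the same inequalities hold for $\delta^h$, and $\tau_k=O(\theta)$ for $k\ge k_0$. By (2.9), $\delta_k^h=\varepsilon_k(\varphi'+O(\theta))$ for all $k\ge k_0$. Applying $\psi$ to (2.6) and using (4.1) gives

$$\frac1{\varepsilon_{k+1}}=\frac{1+\kappa h(1+O(\theta))+O(\rho^k)}{\varepsilon_k}+\kappa(1+O(\theta)).$$

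The starting value $1/\varepsilon_{k_0}$ stays bounded as $n\to\infty$. Solving this linear recursion up to $k=n$,

$$\frac1{n\varepsilon_n}=(1+O(\theta))\,\frac{e^{\kappa y}-1}{y}+o(1).$$

Since $\theta$ is arbitrary, $n\delta_n^{y/n}\to\varphi'\,y/(e^{\kappa y}-1)$ uniformly. These functions are dominated by $n\delta_n^0$, which converges in $L^1$. We may therefore integrate, obtaining

$$E\big(n(Z-V_n)-y\big)^+\to\frac y{e^{\kappa y}-1}.\tag{4.2}$$

The same argument applies to $P(Z+h\le t<V_k)$. There the perturbation is in $A_F$, and it contributes $-2hR_2(\varphi')$. By (4.1), (4.2) also holds with $V_n-Z$ in place of $Z-V_n$.

Finally, substituting $s=e^t$ gives

$$E(\Lambda_1-\Lambda_2-y)^+=\int P(\Lambda_2\le t)P(\Lambda_1>t+y)\,dt=\int_0^\infty\frac{ds}{(1+s)(1+se^y)}=\frac y{e^y-1}.$$

The functions of $y$ in (4.2) are convex and their limit is smooth, so their derivatives converge. Thus both tails of $\kappa n(V_n-Z)$ converge to those of $\Lambda_1-\Lambda_2$, whose law is symmetric and continuous. ∎

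## 5 Discussion

We have answered [A], [B] and [C] for the Coin Game and the Log-Concave Game. In both, the law of the value converges exponentially, while the value itself has mean error of order $1/n$. The slow rate comes from the eigenvalue $1$ in (2.2), and hence from the continuum of fixed points. Together with the results of Angel, Ray and Spinka (2026), Theorem 1.1 establishes [A] for fair $\pm1$ weights on every $b$-ary tree.

Several questions remain. Our method needs a smooth front, and for lattice weights we have one only in the Coin Game. In particular, we do not treat biased coins, or [B] for fair coins with $3\le b\le14$. For weights with a density, log-concavity enters only through Lemma 4.2, so a more general existence theorem would extend Theorems 1.3 and 1.4.

Relation (1.2) determines the limit law of the Coin Game from the single number $P(V_\infty\le0)$, for which we have no closed form. Lastly, Corollary 2.1 shows that a deep enough search finds an optimal move, but it does not show that the probability of doing so increases with every additional round.
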